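\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\trdeg}{\operatorname{trdeg}}
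\newcommand{\mC}{\mathcal{C}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title{Uniform commutator width in solvable linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many commutators are needed to write an element of the derived subgroup of a finitely generated virtually solvable linear group.
We show that this number is bounded by a function of the number $d$ of generators alone, over every field and in every dimension.
This extends a theorem of Nikolov and Segal from finite groups to all finitely generated amenable linear groups, and in particular to polycyclic groups.
The bound comes from a local-global principle: the commutator width of such a group exceeds that of one of its finite quotients by at most $8d-3$.
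Its proof combines group cohomology with a dimension count in commutative algebra.

We also obtain uniform bounds for conjugates of generators, palindromes and non-commutator words.
For solvable groups of derived length three, we improve the known quadratic bound on the commutator width to $6d-2$, which is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

\subsection{Commutator width in groups}
In the 1960s Philip Hall and his students began to study how efficiently a verbal subgroup is generated by the values of its word.
The basic example is the derived subgroup $G'$ of a group $G$.
The \emph{commutator width} $\cw(G)$ is the least $k$ such that every element of $G'$ is a product of $k$ commutators, or $\infty$ if there is no such $k$.
It is infinite for non-abelian free groups~\cite{rhemtulla68}.
For a class of finitely generated groups, one can ask two questions.
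\begin{enumerate}[nosep, label=(\roman*)]
\item \emph{(Finite Width Problem)} Is $\cw(G)$ finite for every $G$ in the class?
\item \emph{(Uniform Width Problem)} Is $\cw(G)$ bounded in terms of the number of generators of $G$?
\end{enumerate}

For solvable groups, the Finite Width Problem is a question of Kargapolov~\cite[Problem~4.34]{kourovka}; see also~\cite[Section~4.1]{nikolov11}.
Positive answers were given by Stroud for abelian-by-nilpotent groups~\cite{stroud66}, by Rhemtulla for derived length three~\cite{rhemtulla69}, by Roman'kov for virtually polycyclic groups~\cite{romankov82}, and by Segal for virtually solvable minimax groups~\cite{segal09}.

The Uniform Width Problem is already deep for finite groups, where it amounts to asking whether the derived subgroup of a finitely generated profinite group is closed.
It was solved by Hartley for finite solvable groups of bounded Fitting height~\cite{hartley79}, by Segal for all finite solvable groups~\cite{segal00}, and by Nikolov and Segal for all finite groups~\cite{ns07}.
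Among infinite groups, uniform bounds are known for classes such as abelian-by-nilpotent groups~\cite{amr98} and groups of derived length three~\cite{rhemtulla69,am05}.
To our knowledge, the problem remained open for polycyclic groups and for solvable linear groups.

\subsection{Solvable linear groups and main result}
A group is \emph{linear} if it embeds in $\GL(n,k)$ for some $n$ and some field $k$.
By the Tits alternative~\cite{tits72}, a finitely generated linear group is amenable if and only if it is virtually solvable.
These groups include all finite groups and all polycyclic groups.
Their commutator width is known to be finite, and Alizadeh Sanati~\cite{sanati08} bounded it over $\mathbb{C}$ in terms of the number of generators and the dimension $n$.
Our main result solves the Uniform Width Problem for the whole class.

\begin{restatable}{thrm}{thmmain}\label{thm:main}
Let $G$ be a virtually solvable linear group with $d$ generators.
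Then $\cw(G)\le 12d^3+O(d^2)$.
If $G$ is solvable, then $\cw(G)=O(d^2)$.
The implied constants are absolute.
\end{restatable}

Thus the bound does not depend on the field, the dimension, the derived length or the Hirsch length.
We deduce it from a comparison with finite quotients, which holds in a larger class of groups.

\begin{defn}\label{def:X}
A group $G$ belongs to the class $\fX$ if it has normal subgroups $M\le N\le S$ such that $M$ is abelian, $N/M$ is nilpotent, $S/N$ is abelian and $G/S$ is finite.
\end{defn}

The class $\fX$ contains all virtually solvable linear groups, all abelian-by-polycyclic groups, and all solvable groups of derived length three (see Section~\ref{sec:prelim}).

\begin{restatable}{thrm}{thmlocglob}\label{thm:locglob}
Let $G\in\fX$ be a group with $d\ge 1$ generators.
Then $G$ has a finite quotient $\Gamma$ such that
\[
\cw(\Gamma)\le \cw(G)\le \cw(\Gamma)+8d-3 .
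\]
\end{restatable}

Consequently, any improvement of the bounds for finite groups carries over to Theorem~\ref{thm:main}.
When $S=G$, we need no results on finite groups and obtain a linear bound.

\begin{restatable}{thrm}{thmthree}\label{thm:three}
Let $G$ be a group with $d\ge1$ generators.
If $G'$ is nilpotent, then $\cw(G)\le 5d-2$.
If $G$ is solvable of derived length at most three, then $\cw(G)\le 6d-2$.
\end{restatable}

Rhemtulla's argument gives $d(d+1)/2$ and $d(d+3)/2$ in these two cases; see also~\cite{am05}.
Linear growth is optimal: in the free nilpotent group of class two and rank $d$, the commutators are the decomposable elements of $\bigwedge^2\Z^d$, so its width is at least $\lfloor d/2\rfloor$.

Our method also bounds several other kinds of width.
A \emph{palindrome} is an element represented by a word in the generators and their inverses that equals its own reversal.
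A \emph{non-commutator word} is a word $w$ outside the derived subgroup of the free group.
We write $w(G)$ for the subgroup generated by its values.

\begin{restatable}{cor}{corother}\label{cor:other}
Let $G=\langle x_1,\ldots,x_d\rangle$ be a virtually solvable linear group.
\begin{enumerate}[nosep, label=(\roman*)]
\item Every element of $G'$ is a product of $O(d^4)$ conjugates of $x_1^{\pm1},\ldots,x_d^{\pm1}$.
\item Every element of $G$ is a product of $O(d^4)$ palindromes.
\item Every class in $H_2(G,\Z)$ is represented by a closed oriented surface of genus $O(d^3)$.
\item For each non-commutator word $w$, every element of $w(G)$ is a product of at most $f(w,d)$ values of $w^{\pm1}$, where $f(w,d)$ depends only on $w$ and $d$.
\end{enumerate}
\end{restatable}

We do not settle Kargapolov's question for arbitrary solvable groups.

\subsection{Related work}
The classical way to bound commutator width goes back to Stroud and Rhemtulla.
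If $N$ is a nilpotent normal subgroup of $G$ with $m$ normal generators, then every element of $[N,G]$ is a product of $d+m$ commutators (Lemma~\ref{lem:nil}).
In a solvable linear group one takes for $N$ the unipotent part, but then $m$ is not bounded in terms of $d$.
For example, write $\Z\wr(\Z/k\Z)=F/R$ with $F$ free of rank two, and let $G=F/R'$ and $N=R/R'$.
Then $N/[N,G]$ contains $H_2(F/R,\Z)$, which has rank $\lfloor (k-1)/2\rfloor$.
Our proof avoids generating $N$. It has three new steps.
\begin{enumerate}[noitemsep, leftmargin=*, wide, labelindent=0pt]
\item We show that $3d-2$ well-chosen relations from $N$ make the group virtually nilpotent (Theorem~\ref{thm:rel}).
Another $d-1$ relations reduce the problem to a finite quotient.
Lemma~\ref{lem:nil} is applied only to these relations.
\item We find the relations by choosing general elements of the module $N/N'$, in the spirit of the theorem of Forster and Swan~\cite{forster64,swan67}.
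That theorem costs one generator per unit of Krull dimension, and here the Krull dimension is unbounded.
We show instead that the simple modules of dimension $n$ move in families of dimension $O(dn)$, while each relation imposes $n$ conditions on them.
The factor $n$ then cancels.
\item We carry out this count over $\Z$, where one cannot appeal to generic choices in an infinite field.
A short lemma on sections (Lemma~\ref{lem:section}) leaves only finitely many exceptional modules, which are removed separately.
\end{enumerate}

For an abelian quotient and $n=1$, the count in the second step resembles the study of vanishing resonance by Papadima and Suciu~\cite{ps15} and by Aprodu, Farkas, Papadima, Raicu and Weyman~\cite{afprw22}.
Comparisons with finite quotients for the number of generators of a polycyclic group are due to Linnell and Warhurst~\cite{lw81}; see also Kassabov and Nikolov~\cite{kn09}.
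Parts (i) and (iv) of Corollary~\ref{cor:other} extend results of~\cite{ns12} on finite groups.
For various solvable groups, finiteness of the lengths in (i) and (ii) was proved in~\cite{bgkm16} and in~\cite{bg15,rs14}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Commutators and lengths}
The lemmas of this section are classical. We include their proofs in Appendix~\ref{app:prelim}.
We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, so that
\begin{equation}\label{eq:comm}
[ab,x]=[a,x]^b\,[b,x].
\end{equation}
For a normal subgroup $H$ of $G$, put $[H,{}_0G]=H$ and $[H,{}_{c+1}G]=[[H,{}_cG],G]$.
The lower central series of $H$ is denoted by $\gamma_c(H)$.
For an element $r\in G$, we denote by $[H,r]$ the \emph{set} $\{[h,r]\mid h\in H\}$.

From now on $G$ is a group with generators $x_1,\ldots,x_d$, where $d\ge1$.
We use the same letters for the images of these generators in quotients of $G$.
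Define
\[
\mC(H)\coloneqq[H,x_1]\,[H,x_2]\cdots[H,x_d].
\]
For $g\in G'$, let $\cl(g)$ be the least number of commutators with product $g$.
For $g\in G$, let $\|g\|$ be the least number of conjugates of $x_1^{\pm1},\ldots,x_d^{\pm1}$ with product $g$.
Since $\|[h,r]\|\le2\|r\|$, every $g\in\mC(G)$ satisfies $\cl(g)\le d$ and $\|g\|\le 2d$.
An expression of either kind in a quotient of $G$ lifts to an expression of the same length in $G$.

\begin{restatable}{lem}{lemcentral}\label{lem:central}
Let $H$ be a normal subgroup of $G$. If $H$ is abelian, or if $[H,{}_cG]=1$ for some $c$, then $[H,G]=\mC(H)$.
\end{restatable}

\begin{restatable}[see {\cite{rhemtulla69} and \cite[Section~1.2]{segal09}}]{lem}{lemnil}\label{lem:nil}
Let $K$ be the normal closure in $G$ of elements $r_1,\ldots,r_m$. If $K$ is nilpotent, then
\[
[K,G]=\mC(K)\,[K,r_1]\cdots[K,r_m].
\]
In particular, if $r_1,\ldots,r_m\in\mC(G)$, then every $g\in[K,G]$ satisfies $\cl(g)\le d+m$ and $\|g\|\le 2d+4dm$.
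\end{restatable}

\subsection{Solvable groups and modules}
We use three standard theorems, all of which can be found in~\cite{robinson96}.
\begin{enumerate}[nosep, label=(\alph*)]
\item \emph{(Mal'cev)} A virtually solvable linear group, or a polycyclic group, has normal subgroups $N\le S$ with $N$ nilpotent, $S/N$ abelian and $S$ of finite index.
\item \emph{(Hall)} If $N$ is a nilpotent normal subgroup of $S$ and $S/N'$ is nilpotent, then $S$ is nilpotent.
\item \emph{(Schur)} If the centre of a group has finite index, then its derived subgroup is finite.
\end{enumerate}
By (a), virtually solvable linear groups belong to $\fX$ with $M=1$, and abelian-by-polycyclic groups belong to $\fX$.
For a group of derived length three one takes $M=G''$, $N=G'$ and $S=G$.

Let $N$ be a normal subgroup of $G$. We will always use the notation
\[
Q\coloneqq G/N,\qquad \Lambda\coloneqq\Z Q,\qquad A\coloneqq N/N'.
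\]
Conjugation makes $A$ a right $\Lambda$-module, which we write additively.
If $Q$ is virtually abelian, then it is finitely presented, so $A$ is a finitely generated module.
Let $I$ be the augmentation ideal of $\Lambda$.
Since $I=\sum_i\Lambda(x_i-1)$, we have $AI=\sum_iA(x_i-1)$. Therefore
\begin{equation}\label{eq:AI}
\text{every element of $AI$ is the image of an element of $\mC(N)$.}
\end{equation}

\subsection{Finite groups}
The following results are used only to pass from Theorem~\ref{thm:tec} to Theorem~\ref{thm:main} and Corollary~\ref{cor:other}.
Theorem numbers refer to the arXiv versions of~\cite{ns07,ns12}.

\begin{thrm}\label{thm:finite}
Let $\Gamma$ be a finite group with $d$ generators.
\begin{enumerate}[nosep, label=(\roman*)]
\item \emph{\cite[Theorem~1.7]{ns07}} We have $\cw(\Gamma)\le12d^3+O(d^2)$.
\item \emph{\cite{segal00}} If $\Gamma$ is solvable, then $\cw(\Gamma)=O(d^2)$.
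\item \emph{\cite[Theorem~1.2]{ns12}} If $\{y_1,\ldots,y_r\}$ is a symmetric generating set of $\Gamma$, then every element of $\Gamma'$ is a product of $O(r^3)$ elements of $[\Gamma,y_1]\cdots[\Gamma,y_r]$.
\item \emph{\cite[Theorem~1.4]{ns12}} For a non-commutator word $w$, every element of $w(\Gamma)$ is a product of at most $f_0(w,d)$ values of $w^{\pm1}$, where $f_0$ depends only on $w$ and $d$.
\end{enumerate}
\end{thrm}

\section{Proof of main technical result}\label{sec:main}

Our main technical result says that an element of $G'$ is short as soon as it is trivial in one suitable finite quotient.

\begin{restatable}{thrm}{thmtec}\label{thm:tec}
Let $G=\langle x_1,\ldots,x_d\rangle$ belong to $\fX$.
There is a normal subgroup $U$ of finite index in $G$ such that every $g\in U\cap G'$ satisfies
\[
\cl(g)\le 8d-3\qquad\text{and}\qquad\|g\|\le16d^2-4d .
\]
\end{restatable}

Subsections~\ref{subsec:tonil} and~\ref{subsec:tofin} state the two reductions on which it rests.
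Their proofs are given in Sections~\ref{sec:rel} and~\ref{sec:simple}, respectively.
In Subsection~\ref{subsec:locglob} we combine them and deduce the three theorems of the introduction.

\subsection{From solvable groups to virtually nilpotent groups}\label{subsec:tonil}
The first reduction is the heart of the paper.

\begin{restatable}{thrm}{thmrel}\label{thm:rel}
Let $N\le S$ be normal subgroups of $G=\langle x_1,\ldots,x_d\rangle$ with $N$ nilpotent, $S/N$ abelian and $G/S$ finite.
There are $3d-2$ elements of $\mC(N)$ whose normal closure $K$ in $G$ is such that $S/K$ is nilpotent.
\end{restatable}

The nilpotency class of $S/K$ may be very large, but it will not enter our bounds.
The number of relations has the right order of magnitude.
Indeed, if $G$ is free metabelian and $N=G'$, then $A$ has rank $d-1$ over the domain $\Lambda$, so at least $d-1$ relations are needed.

\subsection{From virtually nilpotent groups to finite groups}\label{subsec:tofin}
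The second reduction brings us into the range of Lemma~\ref{lem:central}.

\begin{restatable}{prop}{propvn}\label{prop:vn}
Let $N$ be a nilpotent normal subgroup of finite index in $G=\langle x_1,\ldots,x_d\rangle$.
There are $d-1$ elements of $\mC(N)$ whose normal closure $K$ in $G$ has the following property.
For some normal subgroup $H$ of finite index in $G$ and some $c$, we have $[H,{}_cG]\le K$.
\end{restatable}

\subsection{Local-global principle for commutators}\label{subsec:locglob}
We now put the two reductions together.

\begin{proof}[Proof of Theorem~\ref{thm:tec}]
Let $M\le N\le S$ be as in Definition~\ref{def:X}.
We construct normal subgroups $L_1\le L_2\le L_3\le L_4$ of $G$ contained in $G'$, and write $G_i\coloneqq G/L_i$.
\begin{enumerate}[noitemsep, label=\textbf{Step \arabic*.}, wide, labelindent=0pt]
\item Let $L_1\coloneqq[M,G]$. By Lemma~\ref{lem:central}, $L_1=\mC(M)$.
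The image of $M$ in $G_1$ is central, so the image of $N$ in $G_1$ is nilpotent.
\item Apply Theorem~\ref{thm:rel} to $G_1$ and the images of $N$ and $S$. Let $K_1$ be the resulting subgroup, which is nilpotent, and put $L_2/L_1\coloneqq[K_1,G_1]$.
The image of $K_1$ in $G_2$ is central, so the image of $S$ in $G_2$ is nilpotent.
\item Apply Proposition~\ref{prop:vn} to $G_2$ and the image of $S$. Let $K_2$ be the resulting subgroup, which is nilpotent, and put $L_3/L_2\coloneqq[K_2,G_2]$.
The image of $K_2$ in $G_3$ is central, so $G_3$ has a normal subgroup $H$ of finite index with $[H,{}_cG_3]=1$ for some $c$.
\item Let $L_4/L_3\coloneqq[H,G_3]$. By Lemma~\ref{lem:central}, this group equals $\mC(H)$.
\end{enumerate}
Lemmas~\ref{lem:central} and~\ref{lem:nil} bound the lengths of the elements of each layer, computed in the corresponding quotient of $G$:
\[
\begin{array}{c|cccc}
 & L_1 & L_2/L_1 & L_3/L_2 & L_4/L_3\\ \hline
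\cl & d & 4d-2 & 2d-1 & d\\
\|\cdot\| & 2d & 2d+4d(3d-2) & 2d+4d(d-1) & 2d
\end{array}
\]
Lifting these expressions one layer at a time and adding their lengths, we get $\cl(g)\le8d-3$ and $\|g\|\le16d^2-4d$ for all $g\in L_4$.

The image of $H$ in $G_4$ is central and has finite index.
By Schur's theorem, $G'/L_4$ is finite.
Moreover, $G_4$ is finitely generated and virtually abelian, hence residually finite.
So $G_4$ has a normal subgroup $U/L_4$ of finite index that meets $G'/L_4$ trivially.
Then $U\cap G'=L_4$.
\end{proof}

\thmlocglob*
\begin{proof}
Let $\Gamma\coloneqq G/U$ with $U$ as in Theorem~\ref{thm:tec}.
The first inequality holds for every quotient.
Let $g\in G'$.
Write its image in $\Gamma$ as a product of $\cw(\Gamma)$ commutators, and lift this product to an element $g_0\in G'$.
Then $g_0^{-1}g\in U\cap G'$, so $\cl(g)\le\cw(\Gamma)+8d-3$.
\end{proof}

\thmmain*
\begin{proof}
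By Mal'cev's theorem, $G\in\fX$.
Combine Theorem~\ref{thm:locglob} with Theorem~\ref{thm:finite}(i) and (ii).
\end{proof}

\thmthree*
\begin{proof}
Follow Steps~1 and~2 above with $S=G$ and $N=G'$.
Take $M=1$ in the first case and $M=G''$ in the second.
Then $G_2$ is nilpotent, so $G_2'=\mC(G_2)$ by Lemma~\ref{lem:central}.
This gives $\cw(G)\le(4d-2)+d$ in the first case, where $L_1=1$, and $\cw(G)\le d+(4d-2)+d$ in the second.
\end{proof}

\section{Counting simple modules}\label{sec:simple}

In this section we bound two quantities attached to a simple $Q$-module $W$: its multiplicity as a quotient of $A$, and the number of parameters needed to define it.
Both bounds are linear in $d\cdot\dim W$.
We use standard facts of group cohomology, for which we refer to~\cite{brown82}.

\subsection{Multiplicities}
Recall that $Q=G/N$ and $A=N/N'$.

\begin{lem}\label{lem:mult}
Let $k$ be a field and let $W$ be a simple $kQ$-module of finite dimension $n$.
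Suppose that one of the following holds:
\begin{enumerate}[nosep, label=(\roman*)]
\item some abelian normal subgroup $B$ of $Q$ acts non-trivially on $W$;
\item $Q$ is finite, $k=\Q$, and $Q$ acts non-trivially on $W$.
\end{enumerate}
Then $\dim_k\Hom_\Lambda(A,W)\le(d-1)n$.
\end{lem}
\begin{proof}
We first show that $H^2(Q,W)=0$.
In case (ii) this is clear.
In case (i), the fixed space $W^B$ is a proper submodule of $W$, so it is zero.
By Clifford's theorem, $W$ is a direct sum of simple $kB$-modules $W_j$, all of them non-trivial.
Choose $b\in B$ acting non-trivially on $W_j$.
Then $b-1$ is an automorphism of $W_j$ by Schur's lemma.
Since $b$ is central in $B$, this automorphism induces the zero map on $H^*(B,W_j)$.
Hence $H^*(B,W)=0$, and the Lyndon--Hochschild--Serre spectral sequence gives $H^*(Q,W)=0$.

The five-term exact sequence of the extension $1\to N\to G\to Q\to1$ contains the segment
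\[
H^1(G,W)\longrightarrow\Hom_\Lambda(A,W)\longrightarrow H^2(Q,W)=0 .
\]
A $1$-cocycle on $G$ is determined by its values on $x_1,\ldots,x_d$, so the cocycles form a space of dimension at most $dn$.
Since $W^G=0$, the coboundaries form a space of dimension $n$.
Thus $\dim_kH^1(G,W)\le(d-1)n$.
\end{proof}

\begin{lem}\label{lem:gen}
Let $V$ be a semisimple module of finite length over a ring $R$, and let $e\ge0$.
Suppose that each simple summand $W$ of $V$ has finite dimension over a prime field $k$, and that $\dim_k\Hom_R(V,W)\le e\dim_kW$.
Then $V$ is generated by $e$ elements.
\end{lem}
\begin{proof}
Let $E=\End_R(W)$ and let $\mu$ be the multiplicity of $W$ in $V$.
The hypothesis says that $\mu\dim_kE\le e\dim_kW$, that is, $\mu\le e\dim_EW$.
By the density theorem, a direct sum of $\dim_EW$ copies of $W$ is cyclic.
So each isotypic component of $V$ is generated by $e$ elements.
Add these generating $e$-tuples over all components.
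The resulting $e$ elements generate a submodule that projects onto every isotypic component, and this submodule is therefore $V$.
\end{proof}

These two lemmas already give the second reduction.

\propvn*
\begin{proof}
Here $Q$ is finite.
The module $V\coloneqq A\otimes\Q$ is semisimple and finite-dimensional, and $VI$ is the sum of its non-trivial simple submodules.
By Lemma~\ref{lem:mult}(ii) and Lemma~\ref{lem:gen}, $VI$ is generated over $\Q Q$ by $d-1$ elements.
After scaling, we may take them in the image of $AI$.
Lift them to $\mC(N)$ using~\eqref{eq:AI}, and let $K$ be the normal closure of the lifts.

We pass to the quotient by $K$, keeping the names $G$ and $N$.
Now $G$ acts trivially on $(N/N')\otimes\Q$.
It therefore acts trivially on each $(\gamma_i(N)/\gamma_{i+1}(N))\otimes\Q$, which is a quotient of a tensor power of this module.
Let $N_i/\gamma_i(N)$ be the torsion subgroup of the nilpotent group $N/\gamma_i(N)$.
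Then $[\gamma_i(N),G]\le N_{i+1}$.

Take $u\in N_i$ and $g\in G$, and choose $e\ge1$ with $u^e\in\gamma_i(N)$.
Then $(u^g)^e\equiv u^e$ modulo $N_{i+1}$.
Roots are unique in the torsion-free nilpotent group $N/N_{i+1}$, so $u^g\equiv u$ modulo $N_{i+1}$.
This shows $[N_i,G]\le N_{i+1}$.
If $N$ has class $c$, it follows that $[N,{}_cG]$ lies in the torsion subgroup $N_{c+1}$ of $N$.

Finally, the finitely generated nilpotent group $N$ has a torsion-free subgroup $H$ of finite index, which we may take to be normal in $G$.
Then $[H,{}_cG]\le H\cap N_{c+1}=1$.
\end{proof}

\subsection{Parameters}
We write $\trdeg$ for the transcendence degree over the prime field.

\begin{lem}\label{lem:trdeg}
Let $B$ be an abelian normal subgroup of finite index in $Q$.
Let $W$ be a $Q$-module of dimension $n$ over a field $\Omega$, and let $\chi\colon B\to\Omega^\times$ be the character by which $B$ acts on a common eigenvector in $W$.
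Then the subfield generated by $\chi(B)$ has transcendence degree at most $(d-1)n+1$.
\end{lem}
\begin{proof}
Let $P\ge B$ be the stabiliser of $\chi$ under conjugation by $Q$.
Every conjugate of $\chi$ has an eigenvector in $W$, and eigenvectors for distinct characters are linearly independent.
So $P$ has index at most $n$ in $Q$.
By Schreier's formula, $P$ is generated by $(d-1)n+1$ elements.

The character $\chi$ factors through $B/[B,P]$.
This is a central subgroup of finite index in $P/[B,P]$, so $P/[B,P]$ has finite derived subgroup by Schur's theorem.
Hence $B/[B,P]$ has the same torsion-free rank as $P/P'$, which is at most $(d-1)n+1$.
The field generated by $\chi(B)$ is algebraic over the field generated by the values of $\chi$ on a maximal independent subset of $B/[B,P]$.
\end{proof}

\section{Finding the relations}\label{sec:rel}

This section contains the proof of Theorem~\ref{thm:rel}.
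We keep its hypotheses and put $B\coloneqq S/N$, an abelian normal subgroup of finite index in $Q$.
Our aim is to find $3d-2$ elements of $AI$ such that $B$ acts nilpotently on the quotient of $A$ by the submodule that they generate.

\subsection{The central subring}
The finite group $Q/B$ acts on the finitely generated commutative ring $\Z B$ by conjugation.
Let $C$ be the subring of invariants.
By Noether's finiteness theorem, $C$ is a finitely generated ring and $\Z B$ is a finitely generated $C$-module.
The ring $C$ is central in $\Lambda$.
Thus $\Lambda$, $A$ and $AI$ are finitely generated modules over the Noetherian ring $C$.
Let $I_B$ be the augmentation ideal of $\Z B$, and put
\[
\fj\coloneqq C\cap I_B .
\]

\begin{lem}\label{lem:j}
Some power of $I_B$ is contained in $\fj\,\Z B$.
\end{lem}
\begin{proof}
Let $e=|Q:B|$ and $b\in B$.
The polynomial $\prod_{g\in Q/B}(X-b^g)$ has coefficients in $C$, and the augmentation maps it to $(X-1)^e$.
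So it is congruent to $(X-1)^e$ modulo $\fj$.
Substituting $X=b$ gives $(b-1)^e\in\fj\,\Z B$.
The ideal $I_B$ of the commutative ring $\Z B$ is generated by finitely many elements $b-1$, and the lemma follows.
\end{proof}

It therefore suffices to find a quotient of $A$ whose support in $\Spec C$ is contained in the closed set $V(\fj)$.

\subsection{General relations: a dimension count}
Fix generators $a_1,\ldots,a_s$ of $AI$ as a $C$-module, and put
\[
m\coloneqq2d-1,\qquad r\coloneqq ms .
\]
Let $C[t]$ be the polynomial ring over $C$ in the $r$ variables $t_{ji}$, where $1\le j\le m$ and $1\le i\le s$.
Write $A[t]=A\otimes_CC[t]$ and $\Lambda[t]=\Lambda\otimes_CC[t]$.
We impose $m$ relations with indeterminate coefficients:
\[
\mT\coloneqq A[t]\Big/\sum_{j=1}^m\Big(\sum_{i=1}^sa_it_{ji}\Big)\Lambda[t].
\]
This is a $\Lambda[t]$-module, and it is finitely generated over $C[t]$.

\begin{prop}\label{prop:dim}
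Let $\fP$ be a prime ideal of $C[t]$ in the support of $\mT$, and suppose that $\fP$ does not contain $\fj$.
Then $C[t]/\fP$ has Krull dimension at most $r$.
\end{prop}
\begin{proof}
Let $\kappa$ be the field of fractions of $C[t]/\fP$, and let $\Omega$ be its algebraic closure.
Denote by $\varphi\colon C\to\Omega$ the natural map and by $\tau_{ji}\in\Omega$ the image of $t_{ji}$.
A finitely generated domain has Krull dimension at most one more than the transcendence degree of its field of fractions.
So it is enough to prove that $\trdeg\kappa\le r-1$.

By Nakayama's lemma, $\mT\otimes_{C[t]}\Omega$ is non-zero.
It is a finite-dimensional module over $\Lambda\otimes_C\Omega$.
Let $W$ be a simple quotient of it, put $n\coloneqq\dim_\Omega W$, and let $\xi\colon A\to W$ be the induced $\Lambda$-homomorphism.
The image of $\xi$ spans $W$ over $\Omega$, and
\begin{equation}\label{eq:lin}
\sum_{i=1}^s\tau_{ji}\,\xi(a_i)=0\qquad\text{for }j=1,\ldots,m .
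\end{equation}
The ring $C$ acts on $W$ through $\varphi$, and $\varphi(\fj)\ne0$.
Hence $B$ acts non-trivially on $W$.
In particular $WI=W$, so the vectors $\xi(a_1),\ldots,\xi(a_s)$ span $W$.
We now count in turn the parameters of $W$, of $\xi$ and of the $\tau_{ji}$.

\textbf{Parameters of $W$.}
Let $\Omega_0$ be the algebraic closure in $\Omega$ of the field generated by $\varphi(C)$.
The abelian group $B$ has a common eigenvector in $W$.
Its character $\chi$, extended linearly to $\Z B$, agrees with $\varphi$ on $C$.
Lemma~\ref{lem:trdeg} gives
\begin{equation}\label{eq:t1}
\trdeg\Omega_0\le(d-1)n+1 .
\end{equation}
The algebra $\Lambda_0\coloneqq\Lambda\otimes_C\Omega_0$ is finite-dimensional over the algebraically closed field $\Omega_0$.
So every simple module over $\Lambda_0\otimes_{\Omega_0}\Omega$ is obtained by extension of scalars, and we may write $W=W_0\otimes_{\Omega_0}\Omega$ for a $\Lambda_0$-module $W_0$.

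\textbf{Parameters of $\xi$.}
Since $A\otimes_C\Omega_0$ is finite-dimensional, we have
\[
\Hom_\Lambda(A,W)=\Hom_{\Lambda_0}(A\otimes_C\Omega_0,W_0)\otimes_{\Omega_0}\Omega .
\]
By Lemma~\ref{lem:mult}(i), this space has dimension $h\le(d-1)n$.
Write $\xi=\sum_{l=1}^h\lambda_l\xi_l$ with $\lambda_l\in\Omega$ and $\xi_l\colon A\to W_0$.
Scaling $\xi$ does not affect~\eqref{eq:lin}, so we may assume that one of the $\lambda_l$ equals $1$.
The field $\Omega_1\coloneqq\Omega_0(\lambda_1,\ldots,\lambda_h)$ then satisfies
\begin{equation}\label{eq:t2}
\trdeg(\Omega_1/\Omega_0)\le(d-1)n-1 .
\end{equation}

\textbf{Parameters of the $\tau_{ji}$.}
In a basis of $W_0$, the vectors $\xi(a_i)$ are the columns of an $n\times s$ matrix over $\Omega_1$ of rank $n$.
For each $j$, Equation~\eqref{eq:lin} thus expresses $n$ of the elements $\tau_{j1},\ldots,\tau_{js}$ as $\Omega_1$-linear combinations of the others.
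Let $\Omega_2$ be generated over $\Omega_1$ by all the $\tau_{ji}$. Then
\begin{equation}\label{eq:t3}
\trdeg(\Omega_2/\Omega_1)\le m(s-n)=r-(2d-1)n .
\end{equation}

The field $\kappa$ is generated by $\varphi(C)$ and the $\tau_{ji}$, so it lies in $\Omega_2$.
Adding \eqref{eq:t1}, \eqref{eq:t2} and \eqref{eq:t3} gives $\trdeg\kappa\le r-n\le r-1$.
\end{proof}

\subsection{Specialising the coefficients}
We next substitute elements of $C$ for the variables.
For $c=(c_1,\ldots,c_r)\in C^r$ and $\fp\in\Spec C$, let $\fp_c$ be the prime ideal of $C[t_1,\ldots,t_r]$ generated by $\fp$ and $t_1-c_1,\ldots,t_r-c_r$.

\begin{lem}\label{lem:section}
Let $C$ be a finitely generated commutative ring, and let $Z$ be a closed subset of $\Spec C[t_1,\ldots,t_r]$ of dimension at most $r$.
There exists $c\in C^r$ such that $\{\fp\in\Spec C\mid\fp_c\in Z\}$ is a finite set of maximal ideals.
\end{lem}
\begin{proof}
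We use induction on $r$.
If $r=0$, then $Z$ is a closed subset of dimension at most zero in a Noetherian spectrum, so it is a finite set of maximal ideals.

Let $r\ge1$, and write $Z$ as a finite union of irreducible sets $V(\fP)$.
Call $\fP$ \emph{vertical} if $C/(\fP\cap C)$ is finite.
In that case $\fP\cap C$ is maximal, and $\fp_c\in V(\fP)$ forces $\fp=\fP\cap C$.
So the vertical components contribute finitely many maximal ideals, whatever $c$ is.

If $\fP$ is not vertical, then $\{y\in C\mid t_r-y\in\fP\}$ is either empty or a coset of $\fP\cap C$, which has infinite index in the additive group of $C$.
By Neumann's lemma~\cite{neumann54}, a group is not a finite union of cosets of subgroups of infinite index.
Hence there is $c_r\in C$ such that $t_r-c_r$ lies in none of the non-vertical primes $\fP$.
Let $Z'$ be the union of the sets $V(\fP+(t_r-c_r))$ over these primes.
It has dimension at most $r-1$.
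Regard it as a closed subset of $\Spec C[t_1,\ldots,t_{r-1}]$, and choose $c_1,\ldots,c_{r-1}$ by the induction hypothesis.
\end{proof}

\subsection{Proving Theorem~\ref{thm:rel}}
It remains to remove the finitely many exceptional maximal ideals and to return from modules to groups.

\thmrel*
\begin{proof}
Let $Z$ be the union of those irreducible components of $\Supp\mT$ that are not contained in $V(\fj\,C[t])$.
By Proposition~\ref{prop:dim}, $\dim Z\le r$.
Choose $c=(c_{ji})\in C^r$ as in Lemma~\ref{lem:section}, and put
\[
\rho_j\coloneqq\sum_{i=1}^sa_ic_{ji}\in AI\quad(1\le j\le m),\qquad T\coloneqq A\Big/\sum_{j=1}^m\rho_j\Lambda .
\]
The module $T$ is the quotient of $\mT$ by the elements $t_{ji}-c_{ji}$.
So $\fp\in\Supp T$ if and only if $\fp_c\in\Supp\mT$.
Consequently
\[
\Supp T\subseteq V(\fj)\cup\Sigma ,
\]
where $\Sigma$ is a finite set of maximal ideals of $C$, none of which contains $\fj$.

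Let $\fa$ be the product of the ideals in $\Sigma$, with $\fa=C$ if $\Sigma$ is empty.
Choose $e\ge1$ such that $\fj^e\fa^e$ annihilates $T$.
Since $\fj^e+\fa^e=C$, we have a decomposition of $\Lambda$-modules
\[
T=T_1\oplus T_2,\qquad T_1\coloneqq T\fj^e,\quad T_2\coloneqq T\fa^e .
\]
Here $T_2$ is annihilated by $\fj^e$.
The module $T_1$ is annihilated by $\fa^e$, and $C/\fa^e$ is finite, so $T_1$ is finite.
Moreover $T_1\fj=T_1$, so $B$ acts non-trivially on every simple quotient $W$ of $T_1$.

Each such $W$ is a simple $\mathbb{F}_pQ$-module for some prime $p$.
As $T_1$ is a quotient of $A$, Lemma~\ref{lem:mult}(i) gives
\[
\dim_{\mathbb{F}_p}\Hom_\Lambda(T_1,W)\le(d-1)\dim_{\mathbb{F}_p}W .
\]
By Lemma~\ref{lem:gen}, the largest semisimple quotient of $T_1$ is generated by $d-1$ elements.
The same is then true of the finite module $T_1$.
Since $T_1\subseteq TI$, we can lift these generators to elements $\rho_{m+1},\ldots,\rho_{m+d-1}$ of $AI$.
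We now have $m+d-1=3d-2$ elements, and
\[
A\Big/\sum_{j=1}^{3d-2}\rho_j\Lambda\;\cong\;T_2 .
\]
By Lemma~\ref{lem:j}, this module is annihilated by $I_B^{\,l}$ for some $l$.

Using~\eqref{eq:AI}, lift each $\rho_j$ to an element of $\mC(N)$, and let $K\le N$ be the normal closure of these lifts.
Then $N/KN'\cong T_2$, so $[N,{}_lS]\le KN'$.
Since $S'\le N$, the group $S/KN'$ is nilpotent.
Hall's theorem, applied to the nilpotent normal subgroup $N/K$ of $S/K$, shows that $S/K$ is nilpotent.
\end{proof}

\section{Other notions of width}\label{sec:other}

\corother*
\begin{proof}
(i) Let $U$ be as in Theorem~\ref{thm:tec}, and let $g\in G'$.
Apply Theorem~\ref{thm:finite}(iii) to $G/U$ and the images of $x_1^{\pm1},\ldots,x_d^{\pm1}$.
This gives $g_0\in G'$ with $\|g_0\|=O(d^4)$ and $g_0^{-1}g\in U\cap G'$.
Hence $\|g\|\le\|g_0\|+16d^2-4d$.

(ii) We use a standard device from the study of palindromic width~\cite{bg15,rs14}.
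Let $\overline{u}$ denote the reversal of a word $u$.
For a letter $x$, we have
\[
u^{-1}xu=\big(u^{-1}\,x\,\overline{u^{-1}}\big)\,\big(\overline{u}\,u\big),
\]
which is a product of two palindromes.
Every element of $G$ has the form $x_1^{e_1}\cdots x_d^{e_d}g$ with $g\in G'$, and each $x_i^{e_i}$ is a palindrome.
Now apply (i).

(iii) Write $G=F/R$ with $F$ free of rank $d$, and put $E\coloneqq F/[R,F]$.
This is a central extension of $G$ with $d$ generators, so it belongs to $\fX$ with $M=R/[R,F]$.
By Theorems~\ref{thm:locglob} and~\ref{thm:finite}(i), $\cw(E)=O(d^3)$.
Hopf's formula identifies $H_2(G,\Z)$ with $M\cap E'$.
Suppose that a class equals $\prod_{i=1}^k[u_i,v_i]$ in $E$.
Then the images of the $u_i,v_i$ in $G$ define a homomorphism from the fundamental group of the closed oriented surface of genus $k$, and this surface represents the class.

(iv) Let $q\ge1$ be the greatest common divisor of the exponent sums of $w$.
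Every $q$-th power is a value of $w$.
Put $H\coloneqq w(G)$, and for $h\in H$ let $\ell(h)$ be the least number of values of $w^{\pm1}$ with product $h$.
The function $\ell$ is invariant under conjugation.
Call a subset of $H$ \emph{small} if its size and the values of $\ell$ on it are bounded in terms of $w$ and $d$.
We will show that $H$ has a small generating set.

The group $G/H$ is finitely generated, virtually solvable and of exponent dividing $q$, so it is finite.
By Zelmanov's solution of the restricted Burnside problem~\cite{zelmanov}, its order is bounded in terms of $d$ and $q$.
Hence $H=\langle h_1,\ldots,h_e\rangle$ with $e$ bounded in terms of $w$ and $d$.
We need two observations.

\textbf{Claim 1.} \emph{If $P$ has finite index in $H$, then $H=\langle P,Y\rangle$ for a small set $Y$.}
Let $P_0$ be the core of $P$ in $G$.
By Theorem~\ref{thm:finite}(iv) applied to $G/P_0$, each coset $h_iP_0$ contains an element $y_i$ with $\ell(y_i)\le f_0(w,d)$.
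Take $Y=\{y_1,\ldots,y_e\}$.

\textbf{Claim 2.} \emph{Let $D$ be normal in $H$. If $H=\langle Y\rangle D$ for a small set $Y$, then $H=\langle Y^*\rangle D'$ for a small set $Y^*$.}
Write $h_i=u_in_i$ with $u_i\in\langle Y\rangle$ and $n_i\in D$.
The set
\[
Y_1\coloneqq Y\cup\{n_i^q\mid1\le i\le e\}\cup\{[n_i,y]\mid1\le i\le e,\ y\in Y\}
\]
is small, because $\ell(n_i^q)\le1$ and $\ell([n_i,y])\le2\ell(y)$.
Let $P\coloneqq\langle Y_1\rangle D'$.
The subgroup $P\cap D$ contains $D'$, so it is normalised by $D$ as well as by $Y$, and hence it is normal in $H$.
Modulo $P\cap D$, the $n_i$ commute with each other and with $Y$, and they have order dividing $q$.
Since $Y$ and the $n_i$ generate $H$, the index of $P$ in $H$ is at most $q^e$.
Enlarging $Y_1$ by the set given by Claim~1 proves Claim~2.

Now take $N\le S$ as in Mal'cev's theorem.
By Claim~1, a small set generates $H$ modulo $S\cap H$.
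By Claim~2, a small set generates $H$ modulo $N\cap H$.
Applying Claim~2 once more gives a small set $Y$ with $H=\langle Y\rangle D'$, where $D=N\cap H$.
Then $D=(\langle Y\rangle\cap D)D'$.
As $D$ is nilpotent, this forces $D\le\langle Y\rangle$, and so $H=\langle Y\rangle$.

Part (i), applied to $H$ and the generating set $Y$, bounds $\ell$ on $H'$ in terms of $w$ and $d$.
Modulo $H'$, every element of $H$ is a product of one power of each $y\in Y$.
Finally, a power $y^{aq+b}$ with $0\le b<q$ satisfies $\ell(y^{aq+b})\le1+(q-1)\ell(y)$.
\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{lem:central} and~\ref{lem:nil}}\label{app:prelim}

\lemcentral*
\begin{proof}
The inclusion $\mC(H)\subseteq[H,G]$ is clear.
If $H$ is abelian, regard it as a right $\Z G$-module.
The augmentation ideal of $\Z G$ is $\sum_i\Z G(x_i-1)$, so $[H,G]=\sum_iH(x_i-1)=\mC(H)$.

Suppose now that $[H,{}_cG]=1$. We use induction on $c$, the case $c\le1$ being trivial.
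Put $Y=[H,{}_{c-2}G]$ and $Z=[Y,G]$.
Then $Z$ is central in $G$, so the commutator map $Y\times G\to Z$ is a homomorphism in each variable.
Hence $Z=\mC(Y)$.
By the induction hypothesis in $G/Z$, every $g\in[H,G]$ can be written as
\[
g=\prod_{i=1}^d[h_i,x_i]\cdot\prod_{i=1}^d[y_i,x_i],\qquad h_i\in H,\ y_i\in Y .
\]
The factors $[y_i,x_i]$ are central, so~\eqref{eq:comm} gives $g=\prod_i[y_ih_i,x_i]\in\mC(H)$.
\end{proof}

\lemnil*
\begin{proof}
The right-hand side is contained in $[K,G]$.
For the converse we use induction on the nilpotency class $c$ of $K$.
If $c\le1$, apply Lemma~\ref{lem:central}.
Let $c\ge2$ and put $Y=\gamma_c(K)$, which is normal in $G$ and central in $K$.
By the induction hypothesis in $G/Y$, every $g\in[K,G]$ can be written as
\[
g=\prod_{i=1}^d[a_i,x_i]\cdot\prod_{j=1}^m[b_j,r_j]\cdot y,\qquad a_i,b_j\in K,\ y\in Y .
\]
The commutator map $\gamma_{c-1}(K)\times K\to Y$ is a homomorphism in each variable.
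So $y$ is a product of elements $[u,r_j^h]$ with $u\in\gamma_{c-1}(K)$ and $h\in G$.
Modulo $[Y,G]$ we have $[u,r_j^h]=[u^{h^{-1}},r_j]^h\equiv[u^{h^{-1}},r_j]$.
Since $[Y,G]=\mC(Y)$ by Lemma~\ref{lem:central}, it follows that
\[
y=\prod_{i=1}^d[y_i,x_i]\cdot\prod_{j=1}^m[u_j,r_j],\qquad y_i\in Y,\ u_j\in\gamma_{c-1}(K).
\]
All factors of this product lie in $Y$, so they are central in $K$.
Furthermore, $y_i$ commutes with $[a_i,x_i]\in K$, and $u_j$ commutes with $[b_j,r_j]\in\gamma_2(K)$.
By~\eqref{eq:comm},
\[
g=\prod_{i=1}^d[a_iy_i,x_i]\cdot\prod_{j=1}^m[b_ju_j,r_j].
\]
The length bounds follow because $\|[b,r]\|\le2\|r\|\le4d$ for $r\in\mC(G)$.
\end{proof}

\end{document}
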